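\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cone}{\widehat{X}}
\newcommand{\vv}{\mathbf{v}}

\title{Growth at infinity and birational rigidity of Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We relate maximal singularities at a quotient point of a Fano 3-fold to the growth of polynomials on its affine cone. This allows such points to be excluded or untwisted from the leading terms of the equations, without constructing Sarkisov links. We obtain a short proof that every quasi-smooth member of Okada's 18 families of Fano complete intersections is birationally rigid.
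\end{abstract}

\maketitle

\section{Introduction}

A Fano 3-fold of Picard number one is \emph{birationally rigid} if every Mori fibre space birational to it is isomorphic to it. This strong form of irrationality goes back to the work of Iskovskikh and Manin on smooth quartics \cite{IM}. To prove it one considers the possible centres of a very singular mobile linear system, and either excludes each centre or untwists it by a birational self-map. Most of the labour usually goes into the special members of a family. In this article we reduce that labour by working on the affine cone. We first recall the background and state the theorem, and then describe the method.

\subsection{Birational classification}
Quasi-smooth terminal Fano 3-folds with $-K\sim\mathcal{O}(1)$ form 95 families of weighted hypersurfaces and 85 families of weighted complete intersections of codimension two \cite{IF}. The hypersurfaces are birationally rigid, by Corti, Pukhlikov and Reid \cite{CPR} for general members and by Cheltsov and Park \cite{CP} for all of them. In codimension two, a general $X_{2,3}\subset\PP^5$ is rigid \cite{IP}. Okada \cite{O1} showed that a general member is rigid in exactly 18 of the other 84 families. We give a new proof of the following result.

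\begin{theorem}\label{main}
Let $X$ be a quasi-smooth member of one of the 85 families, and assume that its ambient weighted projective space is singular. If a general member of the family is birationally rigid, then so is $X$.
\end{theorem}

This is the main theorem of Ahmadinezhad and Zucconi \cite{AZ}, who approach it through Cox rings and 2-ray games. Okada \cite{O3} recently found that some cases are missing from their argument, and gave a complete proof by the traditional methods. His proof starts from the exclusion and untwisting results of \cite{O1}, and settles the points left open there, which lie in seven families, in thirteen further propositions.

\subsection{Growth at infinity and birational rigidity}
Let $p\in X$ be a singular point at which only the coordinate $z$ is non-zero, and suppose that a mobile system has a maximal singularity at $p$. Go to infinity on the affine cone in such a way that the coordinates of small weight stay bounded and no coordinate outgrows $z$. Then all polynomials of the system tend to zero. If a divisor is covered by curves that go to infinity only in this way, the system has a fixed component and $p$ is excluded. On a double cover of $\C^4$ the same estimate shows that traces and norms are polynomials, and a common factor of the norms untwists $p$. In both cases it is enough to inspect top degree terms of equations.

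Thus no Cox ring, flip or Sarkisov link has to be computed. Nor do we use any exclusion or untwisting result of \cite{AZ,O1,O3}: all centres in all 18 families are treated here. We rely on the standard facts in Theorem~\ref{standard}, on the list of singularities, and on the non-rigidity of the other 66 families \cite{O1}, which only serves to identify the families in Theorem~\ref{main}. A division into cases remains, but most of it fits into two tables.

Several ingredients are borrowed. The treatment of curves and smooth points, and Lemma~\ref{test}, are the test class method of \cite{CPR}. Corollary~\ref{section} is a variant of \cite[Lemmas~2.18 and 2.19]{O2}. Lemma~\ref{exclude} is an affine form of the exclusion by a family of curves used in \cite{AZ,CP} and \cite[Lemma~2.20]{O2}. Quadratic involutions come from \cite{CPR,O1}, and the principle that a double cover either untwists a point or excludes it appears in \cite{CP}. Our level is the second grading of the Cox rings in \cite{AZ}, most of the functions $\rho$ and $\eta$ below are unprojection variables of that paper, and the double covers in families 31 and 51 were found there.

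\subsubsection*{Notation and convention}
The ground field is $\C$. Throughout, $X=\{f=g=0\}$, with $\deg f\leq\deg g$, is a quasi-smooth member of one of the 85 families. Its affine cone is $\cone\subset\C^6$, with coordinate ring $R=\bigoplus R_n$. The class $A=-K_X$ generates the class group of $X$, and $R$ is factorial. A \emph{form} is a homogeneous element of $R$. A \emph{mobile system of degree $n>0$} is a subspace $\M\subset R_n$ whose elements have no common factor. We write $p_z$ for the point where only $z$ is non-zero, and $zt\in f$ when the monomial $zt$ occurs in $f$.

\section{Maximal centres and Kawamata blow ups}

\subsection{Maximal centres and birational rigidity}

\begin{defi}
Let $\M$ be a mobile system of degree $n$. A \emph{maximal centre} of $\M$ is the centre of an extremal divisorial contraction $Y\to X$ in the Mori category whose exceptional divisor $E$ satisfies $\ord_E\M>n\,a(E)$, where $a(E)$ is the discrepancy. A subvariety is \emph{excluded} if it is a maximal centre of no mobile system. It is \emph{untwisted} if every mobile system having it as a maximal centre is transformed into one of smaller degree by some birational self-map of $X$.
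\end{defi}

\begin{theorem}\label{standard}
The following hold.
\begin{enumerate}[(i)]
\item \cite[Theorem~4.2, Proposition~2.10]{C1} Every Mori fibre space $X'$ carries a very ample system whose transform under any birational map $X\dashrightarrow X'$, other than an isomorphism, has a maximal centre.
\item \cite{K} If the centre of an extremal divisorial contraction contains a terminal quotient point $\frac1r(1,a,r-a)$, then the contraction is the blow up of that point with weights $\frac1r(1,a,r-a)$, called the Kawamata blow up.
\item \cite[Corollary~3.4]{C2} If a smooth point $p$ is a maximal centre of a mobile system of degree $n$, then $\mult_p(M_1\cdot M_2)>4n^2$ for general members $M_1,M_2$.
\end{enumerate}
\end{theorem}

By (i), applied to a map $X\dashrightarrow X'$ for which the transform has least degree, \emph{$X$ is birationally rigid if every curve and every point of $X$ is excluded or untwisted}.

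\subsection{The level of a form}
Let $p\in X$ be a singular point of index $r$. Setting a coordinate that is non-zero at $p$ equal to $1$ gives a smooth slice of $\cone$, which is locally the index one cover. Three of the coordinates, say $\xi_1,\xi_2,\xi_3$, are local coordinates on it. Their weights add up to $1$ modulo $r$ because $K_X=-A$. As $p$ is terminal, their residues are therefore $1,a,r-a$.

For a form $h$, let $\nu(h)$ be the order of its Taylor series in the $\xi_i$ with respect to the weights $1,a,r-a$. Then $\nu(h)\equiv\deg h$ modulo $r$. We call the integer
\[\ell(h)=\frac{\deg h-\nu(h)}{r}\]
the \emph{level} of $h$. We have $\ell(hh')=\ell(h)+\ell(h')$, and $\ell(h+h')\leq\max\{\ell(h),\ell(h')\}$ for forms of the same degree. A form that vanishes at $p$ and has degree at most $kr$ has level at most $k-1$.

Let $Y\to X$ be the Kawamata blow up of $p$, with exceptional divisor $E$, and denote the pull back of $A$ again by $A$. Then
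\[\nu=r\ord_E,\qquad B:=-K_Y=A-\tfrac1rE,\qquad E^3=\frac{r^2}{a(r-a)}.\]
Hence \emph{$p$ is a maximal centre of $\M$ if and only if all elements of $\M$ have negative level}. In that case the strict transform of a general member is $\widetilde M\equiv nA-\frac mrE$ with $m>n$.

\subsection{Two numerical tests}

\begin{lm}\label{test}
Put $\theta=ra(r-a)A^3$. If there are forms $h_i$ with finitely many common zeros on $X$ and with $\nu(h_i)\geq\theta\deg h_i$, then $p$ is excluded.
\end{lm}
\begin{proof}
The class $N=A-\frac\theta rE$ is positive on curves in $E$. Any other curve lies outside the strict transform of some $\{h_i=0\}$, and $(\deg h_i)N$ is that transform plus a non-negative multiple of $E$. So $N$ is nef. If $p$ were a maximal centre we would get $0\leq N\cdot\widetilde M^2=(n^2-m^2)A^3<0$.
\end{proof}

\begin{lm}\label{big}
Let $D$ and $D'$ be big $\Q$-divisors on a normal projective surface, with $D$ effective. Then $D'\cdot\Gamma>0$ for some component $\Gamma$ of $D$.
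\end{lm}
\begin{proof}
Pull back to a resolution in the sense of Mumford, and let $D^+$ be the positive part in the Zariski decomposition of $D$. It is nef and big, so $D'\cdot D^+>0$. Now use that $0\leq D^+\leq D$ and that $D'$ is trivial on the exceptional curves.
\end{proof}

\begin{cor}\label{section}
Suppose that a coordinate $x$ of weight $1$ is a local coordinate at $p$. Let $\rho$ be a form whose restriction to the prime divisor $S=\{x=0\}$ has weighted order $k\leq\deg\rho$ at $p$. Let $D$ be the strict transform on $Y$ of the $1$-cycle $\{x=\rho=0\}$. If every component $\Gamma$ of $D$ satisfies $A\cdot\Gamma\leq\frac1rE\cdot\Gamma$, then $p$ is excluded.
\end{cor}
\begin{proof}
Suppose that $p$ is a maximal centre, and work on the normalised strict transform of $S$. There $B$ is big, since $mB\equiv\widetilde M+(m-n)A$. Hence so is $D\equiv(\deg\rho)B+\frac{\deg\rho-k}{r}E$. Lemma~\ref{big} gives a component with $B\cdot\Gamma>0$, a contradiction.
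\end{proof}

Note that $Y$ is smooth at the points of $E\cong\PP(1,a,r-a)$ where a coordinate of weight $1$ is non-zero. A curve $\Gamma\not\subset E$ through such a point has $E\cdot\Gamma\geq1$.

\section{Birational rigidity via the affine cone}

In this section $p=p_z$, where $z$ has weight $r$. Thus $\ell(z)=1$. The other coordinates of weight at most $r$ are called \emph{light}. They have level at most $0$.

\subsection{Growth of forms}

\begin{defi}
A sequence of points of $\cone$ is \emph{tame} if along it the light coordinates are bounded and all coordinates are $O(1+|z|)$.
\end{defi}

\begin{lm}\label{growth}
Along a tame sequence, every form $h$ is $O\bigl((1+|z|)^{\ell(h)}\bigr)$.
\end{lm}
\begin{proof}
If $z$ is bounded then so is the sequence, so we may assume that $z\to\infty$. Act by $\sigma=z^{-1/r}\in\C^*$ to move the points into the slice $z=1$. Another coordinate, of weight $c$, becomes $O(|\sigma|^{c})$ if it is light and $O(|\sigma|^{c-r})$ if it is not. So the new points tend to the origin of the slice, and $\xi_1,\xi_2,\xi_3$ are $O(|\sigma|)$, $O(|\sigma|^a)$, $O(|\sigma|^{r-a})$. The value $\sigma^{\deg h}h$ of $h$ at the new points is therefore $O(|\sigma|^{\nu(h)})$.
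\end{proof}

Tameness is checked as follows. Suppose that a sequence $\vv_i\in\cone$ has bounded light coordinates but is not tame. Along a subsequence, $\|\vv_i\|\to\infty$ and $\vv_i/\|\vv_i\|$ converges to a non-zero vector with $z=0$. We call this vector an \emph{escape direction}. If the $\vv_i$ satisfy polynomial equations of ordinary degree at most $d$ whose coefficients converge, then dividing by $\|\vv_i\|^d$ shows that the degree $d$ part of the limit equation vanishes at the escape direction. In particular, bounded coordinates vanish there.

\subsection{Exclusions}

\begin{lm}\label{exclude}
Suppose that a dense subset of a divisor of $X$ is covered by images of irreducible closed curves $C\subset\cone$ on which every sequence is tame. Then $p$ is excluded.
\end{lm}
\begin{proof}
By Lemma~\ref{growth}, a form of negative level tends to zero at infinity on $C$, so it vanishes on $C$. Hence all such forms vanish on the divisor.
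\end{proof}

Suppose now that the coordinates are $x,y,z,s,t,w$, where $x$ has weight $1$ and $s,t,w$ are not light. We denote by $f_i$ and $g_i$ the parts of $f$ and $g$ of \emph{ordinary} degree $i$ in $z,s,t,w$. Fixing a value $(x,y)\neq(0,0)$ cuts out a surface in $\cone$. Its image is dense in a divisor of $X$, because $x$ and $y$ are coprime in $R$.

\begin{cor}\label{cubic}
Suppose that for some value $(x,y)\neq(0,0)$ we have
\[f=f_2+f_1+f_0,\qquad g=\kappa z^k\rho+g_2+g_1+g_0,\]
where $\kappa\in\C$, $0\leq k\leq2$, and $\rho(z,s,t,w)$ is homogeneous of ordinary degree $3-k$. If $g_2$ has no zero on $\Xi=\{z=f_2=\rho=0\}\subset\PP^3$, then $p$ is excluded.
\end{cor}
\begin{proof}
The surface is covered by curves on which $\rho$ is a constant $\mu$. On such a curve $g=0$ becomes the quadratic equation $\kappa\mu z^k+g_2+g_1+g_0=0$. An escape direction would be a zero of $g_2$ on $\Xi$. So Lemma~\ref{exclude} applies.
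\end{proof}

\subsection{Untwisting}

\begin{lm}\label{untwist}
Let $\phi\colon\cone\to\C^4$ be given by four forms of level at most $0$, among them all light coordinates. Assume that
\begin{enumerate}[(i)]
\item a general point of $\C^4$ has at most two preimages, and
\item there is an algebraic subset $\Sigma\subset\C^4$ of codimension at least $2$, not containing $\phi(\cone)$, such that every sequence whose image converges to a point outside $\Sigma$ is tame.
\end{enumerate}
Then $p$ is excluded or untwisted.
\end{lm}
\begin{proof}
If $\phi$ is not dominant, its fibres have positive dimension and Lemma~\ref{exclude} excludes $p$. So assume that the four forms generate a polynomial ring $P$. Let $\tau$ be the birational covering involution of $\phi$, or the identity if $\phi$ is birational. It commutes with $\C^*$, so it acts on $X$. Suppose that $p$ is a maximal centre of $\M\subset R_n$.

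Let $R'\supset P$ be the ring spanned by the forms of level at most $0$, and let $h\in R'$. By (ii) and Lemma~\ref{growth}, the rational functions $h+\tau^*h$ and $h\cdot\tau^*h$ on $\C^4$ are locally bounded outside $\Sigma$. They have no polar divisor, so they lie in $P$. Thus $R'$ is integral over $P$ and is preserved by $\tau^*$.

Sending a form of degree $d$ to the weight $d$ part of its Taylor series defines a homomorphism $R'\to\C[\xi_1,\xi_2,\xi_3]$. Its kernel $\mathfrak p$ is spanned by the forms of negative level. Let $h_0$ be a high power of a non-zero element of $\M$, of level $-k$. The forms $h_0z^k$ and $h_0z^{k-\ell(\xi_i)}\xi_i$ have level $0$, and the ratio of their images is $\xi_i$. So $R'/\mathfrak p$ has transcendence degree $3$, and by integrality so has $P/(\mathfrak p\cap P)$. Therefore $\mathfrak p\cap P$ is generated by one form $e$ of positive degree.

For $h\in\M$ the norm $h\cdot\tau^*h$ lies in $\mathfrak p\cap P$, so it is divisible by $e$. A general $h\in\M$ is coprime to $e$ in $R$. Hence $e$ divides every element of $\tau^*\M\subset R_n$, and the transform of $\M$ under $\tau$ has degree less than $n$.
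\end{proof}

Since $\dim\cone=4$, the fibre over a general point of $\C^4$ is finite. So (i) holds whenever this fibre is cut out by linear equations and one quadratic equation.

\begin{cor}\label{quadratic}
Let $w$ be a coordinate of weight greater than $r$ with $w^2\in g$. Suppose that the four coordinates other than $z,w$ have level at most $0$, and that $f$ and $g$ have ordinary degree at most $1$ and $2$ in $z,w$. Then $p$ is excluded or untwisted.
\end{cor}
\begin{proof}
Let $\phi$ be given by these four coordinates, and take $\Sigma=\emptyset$. The only possible escape direction is the $w$-axis, which is ruled out by $w^2\in g$.
\end{proof}

\section{Complete intersection Fano 3-folds}

\subsection{Okada's list}
By \cite[Theorem~1.2]{O1}, a 3-fold as in Theorem~\ref{main} belongs to one of the 18 families in Table~\ref{list}. Each of them has the shape
\[X_{2c_4,2c_5}\subset\PP(c_0,c_1,c_2,c_3,c_4,c_5),\qquad A^3=\frac{4}{c_0c_1c_2c_3}\leq1.\]
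All quasi-smooth members of a family have the same singularities; see \cite[16.7]{IF} or \cite[Table~1]{KOW}. Their indices $r$ are distributed over the last three columns according to the argument we use. The type is $\frac1r(1,1,r-1)$, except for $\frac15(1,2,3)$ in Nos.\,60, 64, 71, 85 and $\frac17(1,3,4)$ in No.\,76.

\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|l|c|c|}
\hline
No.&$c_0,\dots,c_3;\ c_4,c_5$&$A^3$&Test class: $r\,(\varepsilon,\theta)$&Quadratic&Others\\
\hline
8&$1,1,2,2;\ 2,3$&$1$&&2&\\
14&$1,2,2,2;\ 3,3$&$1/2$&$2\,(1,1)$&&\\
20&$1,2,2,3;\ 3,4$&$1/3$&&3&2\\
24&$1,2,2,4;\ 3,5$&$1/4$&$2\,(\frac12,\frac12)$&4&\\
31&$1,2,3,4;\ 4,5$&$1/6$&$2\,(\frac13,\frac13)$&4&3\\
37&$1,2,3,5;\ 4,6$&$2/15$&&5&2, 3\\
45&$1,2,4,5;\ 5,6$&$1/10$&$2\,(\frac15,\frac15)$&5&\\
47&$1,3,4,4;\ 5,6$&$1/12$&$2\,(\frac13,\frac16)$, $4\,(1,1)$&&3\\
51&$1,2,4,6;\ 5,7$&$1/12$&$2\,(\frac16,\frac16)$&6&4\\
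59&$1,4,4,5;\ 6,7$&$1/20$&$2\,(\frac15,\frac1{10})$, $5\,(1,1)$&&4\\
60&$2,3,4,5;\ 6,7$&$1/30$&$2\,(\frac15,\frac1{15})$, $3\,(\frac14,\frac15)$, $5\,(1,1)$&&\\
64&$1,2,5,7;\ 6,8$&$2/35$&$2\,(\frac17,\frac4{35})$&7&5\\
71&$1,4,5,6;\ 7,8$&$1/30$&$2\,(\frac16,\frac1{15})$, $6\,(1,1)$&&4, 5\\
75&$1,2,6,8;\ 7,9$&$1/24$&$2\,(\frac1{12},\frac1{12})$, $3\,(\frac14,\frac14)$&8&\\
76&$1,4,5,7;\ 6,10$&$1/35$&$2\,(\frac17,\frac2{35})$&7&5\\
78&$1,4,6,7;\ 8,9$&$1/42$&$2\,(\frac17,\frac1{21})$, $3\,(\frac17,\frac17)$, $4\,(\frac13,\frac27)$, $7\,(1,1)$&&\\
84&$1,6,8,10;\ 9,15$&$1/120$&$2\,(\frac1{20},\frac1{60})$, $3\,(\frac1{10},\frac1{20})$, $5\,(\frac16,\frac16)$&&8\\
85&$1,8,9,10;\ 12,15$&$1/180$&$2\,(\frac1{20},\frac1{90})$, $3\,(\frac1{10},\frac1{30})$, $4\,(\frac19,\frac1{15})$, $5\,(\frac38,\frac16)$&&9\\
\hline
\end{tabular}
\vspace{0.15cm}
\caption{The 18 families and the indices of their singular points.}\label{list}
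\end{table}

Let $w$ be the coordinate of weight $c_5$. Outside No.\,14 it is the only coordinate of largest weight, and quasi-smoothness forces $w^2\in g$. Suppose that $f$ has no quadratic term in the coordinates of weight $c_4$. Then $f$ and $df$ vanish on the stratum spanned by them, so $g$ has no zero there. The stratum is then a point and $c_4$ divides $2c_5$, which happens only in No.\,37. So outside No.\,37 we can choose coordinates such that $X$ misses the line $\PP(c_4,c_5)$; in No.\,14 this holds because $X$ has no point of index $3$. The projection
\[X\to\PP(c_0,c_1,c_2,c_3)\]
is then finite. In No.\,37 we use the finite projection to $\PP(1,2,3,4,5)$ instead.

\subsection{Proof of Theorem~\ref{main}}

\subsubsection{Exclusion via test classes}
Suppose that a curve $\Gamma$ is a maximal centre of $\M\subset R_n$. By Theorem~\ref{standard}(ii) it lies in the smooth locus, so $A\cdot\Gamma\geq1$. As $\mult_\Gamma\M>n$, we get $n^2A^3=A\cdot M_1\cdot M_2>n^2$, contradicting $A^3\leq 1$.

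Let $p\in X$ be a point. Denote the coordinates of the finite projection by $x_i$, and choose $j$ with $x_j(p)\neq0$. For $i\neq j$ take the form
\[h_i=x_i^{l_i/c_i}-\kappa_ix_j^{l_i/c_j},\qquad l_i=\operatorname{lcm}(c_i,c_j),\]
with $\kappa_i\in\C$ chosen so that $h_i(p)=0$. These forms have finitely many common zeros on $X$. Moreover $l_i\leq c_0c_1c_2c_3=4/A^3$; in No.\,37 this reads $l_i\leq 20<30$.

Suppose that $p$ is smooth. Every irreducible curve $C$ meets some $\{h_i=0\}$ properly, so $\mult_pC\leq(4/A^3)\,A\cdot C$. Thus $\mult_p(M_1\cdot M_2)\leq4n^2$, and $p$ is excluded.

Suppose that $p$ has index $r>1$. If $r\nmid c_i$ then $\kappa_i=0$, and $\nu(h_i)/l_i\geq\bar c_i/c_i$, where $\bar c_i$ is the residue modulo $r$. Otherwise $\nu(h_i)/l_i\geq r/l_i$. Let $\varepsilon$ be the least of these bounds, over all $j$ with $r\mid c_j$ and all $i\neq j$. The column ``Test class'' of Table~\ref{list} records $\varepsilon$ and $\theta$. In each entry $\varepsilon\geq\theta$, so these points are excluded by Lemma~\ref{test}.

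\subsubsection{Exclusion via growth}
Consider the column ``Others'', leaving aside index $2$ in No.\,37, index $4$ in No.\,71 and index $5$ in No.\,76 until \ref{negative}. For the ten remaining entries we name the coordinates as in Table~\ref{leading}, with $x$ of weight $1$, and arrange that $p=p_z$.

We have $\deg g\leq4r$ and, outside No.\,47, $\deg f\leq3r$. As no pure power of $z$ occurs, $f$ and $g$ have ordinary degree at most $2$ and $3$ in $z,s,t,w$. In No.\,47 we choose $y,s$ so that $z^2s\notin f$, and the same is then true for $x=0$. In Nos.\,20, 37, 51 we remove $zst$, $zst$, $zs^2$ from $g$ by subtracting a multiple of $zf$, $sf$, $zf$ respectively.

Table~\ref{leading} shows the leading terms for $(x,y)=(0,1)$. Greek letters are constants. A monomial written without one occurs by quasi-smoothness at a coordinate point, and has been rescaled. In Nos.\,20 and 31, quasi-smoothness says that the binary form $f_2|_{z=0}$ has distinct roots, so we take it to be $st$. In Nos.\,37 and 47, quasi-smoothness at $p_s$ gives $(\alpha,\beta)\neq(0,0)$.

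\begin{table}[ht]
\centering\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l|l|l|}
\hline
No.&$y;\ z,s,t,w$&$f_2|_{z=0}$&$g_3$&$\Xi$ lies in&Exceptions\\
\hline
20&$2;\ 2,3,3,4$&$st$&$z(\alpha s^2+\beta t^2+\gamma zw+\delta z^2)$&$p_s,p_t,p_w$&just one of $\alpha,\beta$ is $0$,\\
&&&&&or $\alpha=\beta=\gamma=0$\\
31&$2;\ 3,4,4,5$&$st$&$z^2(\alpha s+\beta t)$&$p_w$&just one of $\alpha,\beta$ is $0$\\
37&$2;\ 3,4,5,6$&$\alpha s^2$&$\beta s^3+z^2(w+\gamma s)$&$p_t$&$\beta\neq0$\\
47&$4;\ 3,4,5,6$&$t^2+\alpha sw$&$\beta s^3+\gamma zst+z^2w$&$p_s,p_w$&\\
51&$2;\ 4,5,6,7$&$s^2$&$z^2(\beta t+\gamma z)$&$p_w$&$\beta=0$\\
59&$4;\ 4,5,6,7$&$t^2+sw$&$\beta zs^2+z^2t$&$p_s,p_w$&\\
64&$2;\ 5,6,7,8$&$s^2$&$\beta z^2s$&$p_w$&$\beta\neq0$\\
71&$4;\ 5,6,7,8$&$t^2+sw$&$\beta z^2s$&$p_w$&\\
84&$6;\ 8,9,10,15$&$s^2$&$t^3+\gamma z^3$&$p_w$&\\
85&$8;\ 9,10,12,15$&$t^2$&$s^3+\gamma z^2t$&$p_w$&\\
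\hline
\end{tabular}
\vspace{0.15cm}
\caption{Weights, and leading terms for $(x,y)=(0,1)$.}\label{leading}
\end{table}

We apply Corollary~\ref{cubic} with $\rho=g_3/z^k$, where $k\leq2$ is as large as possible. If $g_3=0$ we take $\rho=s+t$ in Nos.\,31 and 64, and $\rho=s$ in No.\,71. Apart from the exceptions in the last column, $\Xi$ consists of coordinate points, among those listed. We have $g_2(p_w)\neq0$ since $w^2\in g$. If $p_s\in\Xi$, then $k\geq1$, so $g_3$ vanishes doubly at $p_s$. The point $p_s$ of the weighted projective space then lies on $X$, and the only monomial that can make $dg$ non-zero there is $ys^2$. Hence $g_2(p_s)\neq0$. The same holds for $p_t$. So $p$ is excluded.

Two of the exceptions need only a different choice of curves.

\medskip
\paragraph*{\bf Family No.\,20} $\quad r=2$, $\ \alpha=\beta=\gamma=0$.

For arbitrary $x,y$, and any values of the constants, we have
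\begin{equation}\label{g20}
g_3=z(\alpha s^2+\beta t^2+z\lambda),\qquad\lambda=\gamma w+x(\kappa s+\kappa't)+b(x,y)z.
\end{equation}
If $\beta=0$, then $X$ contains the curve $\{x=y=s=w=0\}$. Along it
\[dg=z^2(\gamma\,dw+\kappa't\,dx)+(\delta z^3+\delta't^2)\,dy.\]
The coefficient of $dy$ has a zero on this curve, and the first summand vanishes at $p_t$. So quasi-smoothness gives
\begin{equation}\label{qs20}
\beta=0\quad\Longrightarrow\quad(\gamma,\kappa')\neq(0,0)\ \text{ and }\ yt^2\in g.
\end{equation}
If $\alpha=\beta=\gamma=0$, then $\kappa'\neq0$, and $\kappa\neq0$ by symmetry. Corollary~\ref{cubic} applies with $(x,y)=(1,0)$, $\rho=\lambda$ and $\Xi=\{p_w\}$.

\medskip
\paragraph*{\bf Family No.\,37} $\quad r=3$, $\ \alpha=0$, $\ \beta\neq0$.

Here $X$ meets the line $\PP(4,6)$. Quasi-smoothness at that point and at $p_t$ gives $yw,zt\in f$. Put $(x,y)=(0,1)$ and write $f_2=z\rho$. On a curve $\rho=\mu$, an escape direction has $t=0$ because of $\rho$, then $s=0$ because of $g_3$, and then $w=0$ because of the linear equation $\mu z+f_1+f_0=0$. So there is none, and Lemma~\ref{exclude} excludes $p$.

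\subsubsection{Involutions}
For the points in the column ``Quadratic'' of Table~\ref{list} we have $c_4\leq r=c_3<c_5\leq\frac32r$. We may thus assume that $p=p_z$. The four coordinates other than $z,w$ are light, and $f$ and $g$ have degree at most $1$ and $2$ in $z,w$. Corollary~\ref{quadratic} applies.

We turn to the exceptions in Nos.\,64, 31 and 51, with $x,y$ variable again. In these families $x,y$ are light and $z,s,t,w$ have level at most $1$. So $f_i$ and $g_i$ have level at most $i$, and the equations give
\begin{equation}\label{drop}
\ell(f_2)\leq1,\qquad\ell(g_3)\leq2.
\end{equation}

\medskip
\paragraph*{\bf Family No.\,64} $\quad r=5$, $\ \beta\neq0$.

We have $zt\in f$ by quasi-smoothness at $p_t$. After changing $s$ and then $t$, we get $g_3=z^2s$ and $f_2=s^2+zt$. By \eqref{drop}, first $s$ and then $t$ has level at most $0$. Corollary~\ref{quadratic} applies.

\medskip
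\paragraph*{\bf Family No.\,31} $\quad r=3$, and by symmetry $\alpha\neq0=\beta$.

After changing $s$ and rescaling $t$, we have
\[g_3=z^2s,\qquad f_2=st+z\rho,\qquad\rho=\kappa w+x(\kappa't+\kappa''s)+b(x,y)z.\]
By \eqref{drop}, $s$ and $\rho$ have level at most $0$. Along the curve $\{x=y=s=w=0\}\subset X$,
\[df=t\,ds+\delta z^2dy+z(\kappa\,dw+\kappa't\,dx),\qquad dg=z^2ds+\delta't^2dy\]
for some constants $\delta,\delta'$. Quasi-smoothness at $p_t$ gives $\delta'\neq0$, and at a zero of $\delta't^3-\delta z^4$ it gives $(\kappa,\kappa')\neq(0,0)$.

Let $\phi=(x,y,s,\rho)$. On a fibre of $\phi$, the definition of $\rho$ and the equation $f=0$ are linear in $z,t,w$, and $g=0$ is quadratic. An escape direction $(t:w)$ over a limit value $(x,y,s,\rho)$ satisfies
\[\kappa w+\kappa'xt=0,\qquad st+f_1(0,0,t,w)=0,\qquad g_2(0,0,t,w)=0.\]
Since $w^2\in g$, we may put $t=1$. The first equation confines $(x,w)$ to a line. The third expresses $y$ in terms of $x,w$, as $\delta'\neq0$, and the second then does the same for $s$. So $(x,y,s)$ lies on a fixed curve. Let $\Sigma$ be the product of this curve with $\C$. It does not contain $\phi(\cone)$, as $x,y$ are algebraically independent. Lemma~\ref{untwist} applies.

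\medskip
\paragraph*{\bf Family No.\,51} $\quad r=4$, $\ \beta=0$.

Quasi-smoothness at $p_t$ and $p_z$ gives $zt\in f$ and $yz^3\in g$. After changing $t$ and $y$, we have $f_2=s^2+zt$ and $g_3=z^2(yz+\kappa xs)$. Along the curve $\{x=y=w=f_2=0\}\subset X$ we have $dg=\kappa z^2s\,dx+(z^3+\delta t^2)\,dy$. The coefficient of $dy$ has a zero there, so $\kappa\neq0$, and we rescale $x$ to get $\kappa=1$. Put
\[\rho=yz+xs,\qquad\eta=ys-xt.\]
Then $xf=0$ and $yf=0$ read
\begin{equation}\label{f51}
s\rho-z\eta+x(f_1+f_0)=0,\qquad s\eta+t\rho+y(f_1+f_0)=0.
\end{equation}
We have $\ell(\rho)\leq0$ by \eqref{drop}, and then $\ell(\eta)\leq0$ by the first equation in \eqref{f51}.

Let $\phi=(x,y,\rho,\eta)$. A fibre with $x\neq0$ is cut out by three linear equations in $z,s,t,w$ and the quadratic equation $z^2\rho+g_2+g_1+g_0=0$. Consider an escape direction over any limit value. It has $s=0$ because of $f_2$, and so $t\neq0$ because $w^2\in g$. The definition of $\eta$ now gives $x=0$. The coefficient of $w$ in $f_1$ has degree $3$, so it is divisible by $x$. Hence the second equation in \eqref{f51} gives $\rho+\kappa'y^3=0$, where $\kappa'$ is the coefficient of $y^2t$ in $f$. Lemma~\ref{untwist} applies with $\Sigma=\{x=\rho+\kappa'y^3=0\}$.

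\subsubsection{Failure of bigness}\label{negative}
It remains to exclude the three points left aside, and one exception each in Nos.\,37 and 20.

\medskip
\paragraph*{\bf Families No.\,37 and No.\,76} $\quad r=3$ with $\alpha\beta\neq0$, and $r=5$.

In No.\,76 let $x,y,z,s,t,w$ have weights $1,4,5,6,7,10$, with $p=p_z$. By quasi-smoothness, and up to non-zero coefficients, the curve $\{x=y=0\}$ is given by
\[s^2+zt=w^2+z^2w+s^3=0,\qquad\text{respectively}\qquad s^2+zt=w^2+z^2w+st^2=0.\]
It has one point with $z=0$. For $z=1$ it is $w^2+w+s^3=0$, respectively $w^2+w+s^5=0$, so it is irreducible. The local coordinates at $p$ are $x,y,s$, and $\nu(s)=1$, so its strict transform $\Gamma$ has $E\cdot\Gamma\geq1$. Its degree is $\frac4{15}<\frac13$, respectively $\frac4{35}<\frac15$. Corollary~\ref{section} applies with $\rho=y$.

\medskip
\paragraph*{\bf Family No.\,37} $\quad r=2$.

Let $x,y,z,s,t,w$ have weights $1,\dots,6$. Quasi-smoothness at $p_t$ gives $zt\in f$ and $yt^2\in g$. If $y(p)\neq0$, we may assume that $p=p_y$. The forms $x,z,s,w$ then have finitely many common zeros on $X$, and satisfy $\nu/\deg\geq\frac13>\frac4{15}=\theta$. Lemma~\ref{test} applies.

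If $y(p)=0$, then $p$ is the unique zero of $g$ on $\PP(4,6)$. So $s^2\notin f$ and $yw\in f$. The local coordinates are $x,z,t$, and on $\{x=0\}$ the form $y$ is $zt$ times a unit. Each component of the curve $\{x=y=0\}$ lies in $\{z=0\}$ or $\{t=0\}$ and meets the other of these divisors, so it passes through $p$. Its degree is at most $\frac4{15}<\frac12$. Corollary~\ref{section} applies with $\rho=y$.

\medskip
\paragraph*{\bf Family No.\,71} $\quad r=4$.

Let $x,z,y,s,t,w$ have weights $1,4,5,6,7,8$, with $p=p_z$. By quasi-smoothness at the coordinate points, after rescaling, $S=\{x=0\}$ is given by
\[t^2+sw+z\rho=0,\qquad\alpha w^2+\beta s\rho+z(zw+\gamma s^2+\delta yt)=0,\qquad\text{where }\rho=y^2+zs,\]
with $\alpha\neq0$ and $\beta+\gamma\neq0$.

Suppose that $\gamma=\delta=0$. Cover the cone over $S$ by curves on which $w=\mu$ and $\rho=s+\mu'$, for constants $\mu,\mu'$. An escape direction has $w=y=0$. The two equations of $S$ become quadratic on such a curve, and give $t=s=0$. So Lemma~\ref{exclude} excludes $p$.

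Otherwise we apply Corollary~\ref{section} to $\rho$. The local coordinates on $S$ are $y,t$, of weights $1,3$. The lowest terms of $s$, $w$ and $\rho$ are $-y^2$, $-(\gamma y^4+\delta yt)$ and $-(t^2+\delta y^3t+\gamma y^6)$. Thus $\rho$ has order $6$, the cycle $D$ meets $E$ only where $y\neq0$, and
\[A\cdot D=\tfrac13,\qquad E\cdot D=2.\]
The curve $\{x=\rho=0\}$ has finitely many points with $yz=0$. Elsewhere put $z=1$ and $t=vy$. Then $s=-y^2$, $w=v^2$ and
\[\alpha v^4+v^2+\delta vy^2+\gamma y^4=0.\]
Every component of this plane curve contains the origin. Indeed, for $\gamma\neq0$ it is finite over the $v$-line, and only the origin lies over $v=0$. For $\gamma=0$ it is the union of $\{v=0\}$ and the irreducible cubic $\alpha v^3+v+\delta y^2=0$. So every component $\Gamma$ of $D$ has $E\cdot\Gamma\geq1$.

If $D$ has only one component, the required inequality follows from $\frac13<\frac24$. If not, note that $12A$ is Cartier along $D$, since $\rho$ does not vanish at the point $p_y$ of index $5$. So each component has degree at most $\frac13-\frac1{12}=\frac14$, as required.

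\medskip
\paragraph*{\bf Family No.\,20} $\quad r=2$, and by symmetry $\alpha\neq0=\beta$.

Put $x=1$ and fix a general value of $y$. This gives an open subset of a prime divisor in the pencil spanned by $x^2$ and $y$. Quasi-smoothness at $p$ gives $zw\in f$ or $yz^2\in f$, so the quadric $f_2$ is irreducible. It does not divide $g_3$. Hence, in the notation of \eqref{g20}, the closure $T\subset\PP^4$ of our surface is
\[f_2+uf_1+u^2f_0=0,\qquad z(\alpha s^2+z\lambda)+uG=0,\qquad\text{where }G=g_2+ug_1+u^2g_0.\]
The plane $\{u=z=0\}$ meets $T$ in the lines $L_1=\{s=0\}$ and $L_2=\{t=0\}$. The hyperplane $\{z=0\}$ cuts out $L_1+L_2+C$, where $C$ is given on it by the quadric and $G$. Since $w^2\in g$, the curve $C$ misses the point $L_1\cap L_2$.

We claim that $C\cdot L_i\geq1$ on the normalisation of $T$. At a zero of $G$ on $L_2$ we have $s\neq0$. The two equations have differentials $s\,dt+\cdots$ and $\alpha s^2dz$ there, so $T$ is smooth at this point. This proves the claim for $L_2$. By \eqref{qs20}, $G$ has two simple zeros on $L_1$, which move with $y$, and $\lambda|_{L_1}=\gamma w+\kappa't$ vanishes at neither. Near each of them $u,z,G$ are local coordinates on the quadric, and the second equation has quadratic part $uG+\lambda z^2$. So $C$ and $L_1$ meet at two ordinary double points of $T$, each of which contributes at least $\frac12$. This proves the claim, and therefore
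\[(L_1+L_2)\cdot L_i=1-C\cdot L_i\leq0\qquad\text{for }i=1,2.\]

Suppose that $p$ is a maximal centre of $\M$, and choose $h\in\M$ not vanishing on $T$. A sequence in the affine part of $T$ that converges to a point with $z\neq0$ is tame. By Lemma~\ref{growth}, the rational function $h$ on the normalisation has poles only along $L_1$ and $L_2$, and vanishes along every other component of $\{u=0\}$. So a multiple of $L_1+L_2$ is linearly equivalent to a hyperplane section plus an effective divisor. Thus $L_1+L_2$ is big, which contradicts Lemma~\ref{big} with $D=D'=L_1+L_2$.

\medskip
Every curve and every point of $X$ is now excluded or untwisted, and Theorem~\ref{main} follows.\qed

\end{document}
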